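# Langlands parameters and exponents in an Arthur packet: a short proof of Mœglin's comparisons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mœglin proved, in three precise senses, that the members of an Arthur packet of a $p$-adic classical group are at least as tempered as those of the Langlands packet inside it. We deduce the three statements from one lemma on Jacquet modules, without constructing the members of the packet.

Let $F$ be a $p$-adic field, $G$ a classical group over $F$, and $\psi$ an Arthur parameter for $G$. We write $\Pi(\psi)$ for its packet, $\phi_\psi$ for the associated Langlands parameter, and $\phi_\pi$ for the Langlands parameter of an irreducible representation $\pi$. Following a suggestion of Clozel, Mœglin [M] established three properties of a representation $\pi\in\Pi(\psi)$.

1. If $\phi_\pi=\phi_{\psi'}$ for another Arthur parameter $\psi'$, then the unipotent orbit given by the second $SL(2,\mathbb C)$ of $\psi'$ lies in the closure of the corresponding orbit for $\psi$ (Section 4).
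2. The orbit given by the first $SL(2,\mathbb C)$ of $\psi$ lies in the closure of the orbit given by $\phi_\pi$ (Section 5).
3. The exponents of $\pi$ are dominated by those of $\phi_\psi$ (Section 6).

Each property holds separately for every unitary cuspidal representation $\rho$ of a general linear group, and we prove them in that form.

The packet is the support of a stable virtual character, whose Jacquet modules can be read on a general linear group. The difficulty is that this character has signs, so a term in the Jacquet module of one member may be cancelled by another member. Mœglin deals with this, and with the last two properties, by following her recursive construction of the packet. We use instead the fact that an *extremal* term cannot cancel. Take any of the quantities we need to bound, and among the terms on which it is large choose one of least central exponent. This term turns out to be the Langlands datum of a member of the packet, so it comes from that member only. This is Lemma 2.2. Applied to one quantity it gives the first property, and applied to another it gives the other two.

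Several later works concern the closure ordering $\phi_\pi\geq\phi_\psi$, which refines the last two properties. Hazeltine, Liu, Lo and Zhang [HLLZ] proved it for symplectic and split odd orthogonal groups from Atobe's form of Mœglin's construction; even orthogonal groups are treated in [HLL]. It also follows from the microlocal description of the packets in [C+]. The closest approach to ours is that of Ciubotaru and Okada [CO, Remark 6.5], for unramified parameters. It too starts from twisted endoscopy, and then uses symmetric quivers and the Kazhdan–Lusztig support property. We obtain the closure ordering, in the form of rank inequalities, in 5.2. We need no geometry, and no closure relation for the constituents of standard modules such as that of [HLLS]. We also obtain the first property, which is not a formal consequence of the closure ordering (see 5.3).

The extremal choice adapts the usual argument for the uniqueness of the Langlands quotient. Minimal exponents also appear in the archimedean work of Bergeron and Clozel [BC]. The notion of extended cuspidal support, and the use of decreasing sequences and their averages in Section 4, come from [M]. No result proved in [M] is used.

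**Conventions.** The group $G$ is symplectic, special odd orthogonal, full even orthogonal or unitary, and need not be quasi-split. We put $E=F$, except for unitary groups, where $E$ is the defining quadratic extension. The symbol $X^*$ denotes the contragredient of a representation of $GL(d,E)$, conjugated in the unitary case. Parameters are viewed as $N$-dimensional representations through the standard representation of the dual group. Representations have finite length, and induction and Jacquet modules are normalized. We write $t_+=\max(t,0)$.

The proofs of the theorems use only the properties of $G$ listed in 1.3 and 2.1. As in [M], they therefore extend to similitude variants whenever these properties are available, $X^*$ being then twisted by the similitude character.

For finite multisets $P,Q$ of positive numbers, $P\leq Q$ means that for every $t$ the sum of the $t$ largest elements of $P$ is at most that of $Q$, zeros being added as needed. For partitions of the same integer this is the closure order on unipotent orbits. For multisets of integers, the sum of the $t$ largest elements of $P$ is $\min_{k\in\mathbb Z_{\geq0}}\big(tk+\sum_{p\in P}(p-k)_+\big)$. Hence

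$$\sum_{p\in P}(p-k)_+\leq\sum_{q\in Q}(q-k)_+\ \text{ for all integers }k\geq0\quad\Longrightarrow\quad P\leq Q.\tag{1}$$

## 1. Description of the representations and of their Jacquet modules

### 1.1. Segments and words

The facts in this subsection are standard [Z1]. Put $\nu=|\det|$. The symbol $\rho$ always denotes an irreducible unitary cuspidal representation of some $GL(d_\rho,E)$. A *letter* is a representation $\rho\nu^x$ with $x$ real.

A *$\rho$-segment* $\Delta=[l,h]$ is a set of letters $\{\rho\nu^l,\rho\nu^{l+1},\dots,\rho\nu^h\}$. It has *top* $h$, *centre* $(l+h)/2$ and length $|\Delta|=h-l+1$. We also write $\Delta$ for the unique irreducible subrepresentation of $\rho\nu^h\times\dots\times\rho\nu^l$. One has $\Delta\times\Delta'\simeq\Delta'\times\Delta$ if one segment contains the other, or if they belong to different $\rho$.

For a multiset $m$ of segments, $I(m)$ is their product in order of increasing centres, and $L(m)$ is its unique irreducible subrepresentation. We write $\lambda(m)$ for the multiset of all their letters.

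Let $X$ be a representation of a general linear group. A *word* of $X$ is an initial part, possibly empty, of a sequence of letters $(c_1,\dots,c_n)$ such that $c_1\otimes\dots\otimes c_n$ occurs in a Jacquet module of $X$. The word is *complete* if it is the whole sequence. A *left factor* of $X$ is an irreducible $A$ such that some $A\otimes B$ occurs in a Jacquet module of $X$. Factors $GL(0)$ are always allowed. Every word of a constituent or of a left factor of $X$ is a word of $X$. Moreover:

* **(a)** The only complete word of $\Delta=[l,h]$ is $(\rho\nu^h,\dots,\rho\nu^l)$.
* **(b)** The words of $X\times Y$ are exactly the shuffles of a word of $X$ with a word of $Y$.
* **(c)** If $0\neq X\hookrightarrow\Delta_1\times\dots\times\Delta_r$, the concatenation of the complete words of the $\Delta_i$ is a word of $X$.

Put $s(\rho\nu^x)=d_\rho x$. Extend $s$ additively to words and to multisets of segments, and to irreducible representations through their cuspidal support. The mean exponent of an initial part of the word in (a) is at least the centre of $\Delta$, and that of a final part is at most the centre. So (b) gives:

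* **(d)** If all centres of $m$ are $\geq0$, every word $w$ of $I(m)$ has $s(w)\geq0$. If all centres are $<0$, every word $w$ of $I(m)$ has $s(w)\geq s(m)$, with equality only if $w$ is complete.

### 1.2. Parameters

Through the correspondence for $GL(N,E)$, we identify a Langlands parameter $\phi$ with a multiset of segments, stable under $\Delta\mapsto\Delta^*$. We write $\phi=\phi^-+\phi^0+\phi^+$ according to the sign of the centre.

An Arthur parameter $\psi$ is given by the multiset $Jord(\psi)$ of its irreducible summands $(\rho,a,b)$. Here $a$ and $b$ are the dimensions for the first and second $SL(2,\mathbb C)$. Such a triple contributes to $\phi_\psi$ the $\rho$-segments $\Delta_1,\dots,\Delta_b$ of length $a$ with successive centres $-(b-1)/2,\dots,(b-1)/2$.

Let $U(\rho,a,b)=L(\Delta_1,\dots,\Delta_b)$ be the Speh representation. Every nonempty word of it begins with the top letter of $\Delta_1$ (see [KL]). By [Be, T1],

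$$L(\phi_\psi)\simeq\mathop{\times}_{(\rho,a,b)\in Jord(\psi)}U(\rho,a,b).\tag{2}$$

### 1.3. Representations of $G$

We use the Levi subgroups $GL(d,E)\times G_d$, $d\geq0$, where $G_d$ has the same type as $G$, and we denote induction from them by $\rtimes$. Left factors of a representation of $G$ are defined as above. For an irreducible representation $X$ of $GL(d,E)$ and a virtual representation $S$ of $G$, we write $Jac_XS$ for the coefficient of $X$ in the Jacquet module of $S$. It is a virtual representation of $G_d$.

The irreducible tempered representations are partitioned into finite packets $\Pi(\phi^0)$ [A2, Mok, KMSW, MR]. By the Langlands classification ([BJ] for even orthogonal groups), an irreducible $\pi$ is the unique irreducible subrepresentation of $I(\phi_\pi^-)\rtimes\tau_\pi$, with $\tau_\pi\in\Pi(\phi^0_\pi)$. Put $L_\pi=L(\phi_\pi^-)$. Then $\pi$ is also the unique irreducible subrepresentation of $L_\pi\rtimes\tau_\pi$. Thus *$L_\pi\otimes\tau_\pi$ occurs in a Jacquet module of $\pi$, and it determines $\pi$.*

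We use the geometric lemma in Tadić's form [T2, MT]. If an irreducible $X\otimes\sigma$ occurs in a Jacquet module of $Y\rtimes\tau$, there are constituents $A\otimes B\otimes C$ of a Jacquet module of $Y$, and $D\otimes\tau_1$ of a Jacquet module of $\tau$, such that

$$X\text{ occurs in }A\times C^*\times D,\qquad\sigma\text{ occurs in }B\rtimes\tau_1.\tag{3}$$

## 2. Definition of Arthur packets and a lemma on Jacquet modules

### 2.1. Definition of the packets

Let $\theta$ be the standard automorphism of $GL(N,E)$ inducing $X\mapsto X^*$. For a Langlands parameter $\phi$ of the quasi-split inner form of $G$, let $\Theta(\phi)$ be the Whittaker-normalized $\theta$-twisted character of $I(\phi)$. These characters are linearly independent, and we denote their span by $\mathcal D(G)$. Put

$$S(\phi)=\sum_{\tau\in\Pi(\phi^0)}I(\phi^-)\rtimes\tau,$$

which is $0$ if $\phi$ is not relevant for $G$. This virtual representation has nonnegative coefficients. Let $T$ be the linear map on $\mathcal D(G)$ sending $\Theta(\phi)$ to $S(\phi)$.

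By the tempered classification and [A1], the $S(\phi)$ of the quasi-split form span its stable virtual characters. Up to a constant, $T$ is the inverse of twisted endoscopic transfer, followed by transfer to the inner form $G$. For even orthogonal groups, one considers the virtual representations invariant under twisting by $\det$, and reads their characters on the identity component. We need two general facts about transfer, both of which are also taken as known in [M].

**(T1)** The twisted character $\Theta(\psi)$ of $L(\phi_\psi)$ is the transfer of a stable virtual character; that is, $\Theta(\psi)\in\mathcal D(G)$ ([A2, Theorem 2.2.1], [Mok, Theorem 3.2.1]).

As in [M], $\Pi(\psi)$ is the finite set of irreducible representations with nonzero coefficient in $S(\psi):=T\Theta(\psi)$. We assume nothing about these coefficients.

**(T2)** Transfer commutes with Jacquet modules ([MW, §4.2] and [X, §6 and Appendix C]; [Hi] for the passage to inner forms). Precisely, let $X$ be as in 1.3 and let $\Theta\in\mathcal D(G)$. Write $Jac_X^\theta\Theta$ for the virtual twisted character of $GL(N-2d,E)$ given by the terms $X\otimes Y\otimes X^*$ of the Jacquet module of $\Theta$. Then $Jac^\theta_X\Theta\in\mathcal D(G_d)$ and, up to a nonzero constant,

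$$Jac_X\,T\Theta=T\,Jac_X^\theta\Theta.$$

In particular,

$$\begin{aligned}Jac_XS(\phi)\neq0&\ \Longrightarrow\ X\text{ is a left factor of }I(\phi),\\ Jac_XS(\psi)\neq0&\ \Longrightarrow\ X\text{ is a left factor of }L(\phi_\psi).\end{aligned}\tag{4}$$

### 2.2. A lemma on Jacquet modules

Let $W$ be a nonempty set of finite sequences of letters, stable under deleting letters. Let $g$ be a real function on letters, extended additively to sequences. For a nonzero representation $X$ of a general linear group, put

$$\mu(X)=\max\{g(w):\ w\in W\text{ is a word of }X\}.$$

The empty word shows that $\mu(X)\geq0$. The value of $\mu$ does not increase on passing to a constituent or a left factor, and (b) gives $\mu(X\times Y)\leq\mu(X)+\mu(Y)$. We call $\mu$ a *gauge* if $\mu(\Delta)=0$ for every segment $\Delta$ of centre $\geq0$.

**Lemma 2.2.** *If $\mu$ is a gauge and $\pi\in\Pi(\psi)$, then $\mu(L_\pi)\leq\mu(L(\phi_\psi))$.*

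*Proof.* Let $\mathcal E$ be the set of irreducible $X\otimes\sigma$ that occur in a Jacquet module of some member of $\Pi(\psi)$ and satisfy $\mu(X)\geq\mu(L_\pi)$. It is finite and contains $L_\pi\otimes\tau_\pi$. Choose $X\otimes\sigma\in\mathcal E$ with $s(X)$ minimal and, subject to this, with the degree $d$ of $X$ minimal.

Let $\pi'$ be any member of $\Pi(\psi)$ whose Jacquet module contains $X\otimes\sigma$. We claim that $X\otimes\sigma=L_{\pi'}\otimes\tau_{\pi'}$.

Apply (3) to $L_{\pi'}\rtimes\tau_{\pi'}$. The representation $C^*$ is a left factor of $L_{\pi'}^*$, hence of $I(\phi_{\pi'}^+)$. The representation $D$ is a left factor of $\tau_{\pi'}$. Since $S(\phi^0_{\pi'})$ has nonnegative coefficients, $Jac_DS(\phi^0_{\pi'})\neq0$, so by (4) $D$ is a left factor of $I(\phi^0_{\pi'})$. The definition of a gauge and (d) now give

$$\mu(C^*)=\mu(D)=0,\qquad s(C^*)\geq0,\qquad s(D)\geq0.$$

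As $A$ is a left factor of $L_{\pi'}$, we obtain, using (d) again,

$$\mu(X)\leq\mu(A)\leq\mu(L_{\pi'}),\qquad s(X)\geq s(A)\geq s(L_{\pi'}).$$

The first chain shows that $L_{\pi'}\otimes\tau_{\pi'}\in\mathcal E$. By minimality of $s(X)$, the second chain consists of equalities. By (d), this forces $A=L_{\pi'}$, so $B$ and $C$ have degree $0$. By minimality of $d$, the degree of $D$ is also $0$. This proves the claim.

Since $L_{\pi'}\otimes\tau_{\pi'}$ determines $\pi'$, exactly one member of $\Pi(\psi)$ contributes $X\otimes\sigma$ to the Jacquet module of $S(\psi)$. Hence $Jac_XS(\psi)\neq0$. By (4), $X$ is a left factor of $L(\phi_\psi)$, and so $\mu(L_\pi)\leq\mu(X)\leq\mu(L(\phi_\psi))$. ∎

## 3. Extended cuspidal support

Write an irreducible $\pi$ as a constituent of $c_1\times\dots\times c_r\rtimes\pi_{cusp}$, where the $c_i$ are letters and $\pi_{cusp}$ has no left factor of positive degree. Its *extended cuspidal support* is the multiset

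$$\Lambda(\pi)=\lambda(\phi_{\pi_{cusp}})+\sum_i(c_i+c_i^*).$$

This is well defined by the uniqueness of cuspidal support. The next statement is known ([M]; compare [Mou]). We derive it directly from 2.1.

**Proposition 3.1.** *If $\pi\in\Pi(\psi)$, then $\lambda(\phi_\pi)=\lambda(\phi_\psi)$.*

*Proof.* Twisted characters with distinct cuspidal supports are linearly independent. So if an element of $\mathcal D(G)$ involves only representations of cuspidal support $\lambda$, it is a combination of those $\Theta(\phi)$ with $\lambda(\phi)=\lambda$.

We show by induction on $N$ that every constituent $\pi$ of any $S(\phi)$ has $\Lambda(\pi)=\lambda(\phi)$. If $\pi$ has no left factor of positive degree, then $\phi=\phi^0=\phi_\pi$, and this is the definition. Otherwise some irreducible $c\otimes\sigma$, with $c$ a letter, occurs in a Jacquet module of $\pi$. Since $S(\phi)$ has nonnegative coefficients, $\sigma$ occurs in $Jac_cS(\phi)$. By (T2) and the first paragraph, $Jac_cS(\phi)$ is a combination of $S(\phi')$ with $\lambda(\phi')=\lambda(\phi)-c-c^*$. By induction $\Lambda(\sigma)=\lambda(\phi)-c-c^*$, whence $\Lambda(\pi)=\lambda(\phi)$.

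Now let $\pi\in\Pi(\psi)$. By (T1) and the first paragraph, $\pi$ occurs in some $S(\phi)$ with $\lambda(\phi)=\lambda(\phi_\psi)$. It also occurs in $S(\phi_\pi)$. Thus $\lambda(\phi_\pi)=\Lambda(\pi)=\lambda(\phi_\psi)$. ∎

## 4. Comparison of the unipotent orbits for the second $SL(2,\mathbb C)$

Fix $\rho$. Let $O^{unip}_{\psi,\rho}$ be the unipotent orbit having $a$ Jordan blocks of size $b$ for each $(\rho,a,b)\in Jord(\psi)$.

**Theorem 4.1.** *Let $\psi,\psi'$ be Arthur parameters, and suppose that some $\pi\in\Pi(\psi)$ has $\phi_\pi=\phi_{\psi'}$. Then $O^{unip}_{\psi',\rho}$ and $O^{unip}_{\psi,\rho}$ are orbits of the same group, and the first lies in the closure of the second.*

*Proof.* By (1), it suffices to show that

$$\sum_{(\rho,a',b')\in Jord(\psi')}a'(b'-k)_+\ \leq\sum_{(\rho,a,b)\in Jord(\psi)}a(b-k)_+\tag{5}$$

for all integers $k\geq0$, with equality for $k=0$. The equality follows from Proposition 3.1.

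Let $k\geq1$. Take for $W$ the sequences of letters $\rho\nu^z$ in which $z$ is weakly decreasing, and put $g(\rho\nu^z)=1-k-2z$. On a nonempty word of a $\rho$-segment of centre $e$, the mean of $g$ is at most $1-k-2e$, with equality for the complete word. So $\mu$ is a gauge. By Lemma 2.2, it is enough to show that $\mu(L(\phi_\psi))$ is at most the right side of (5), and that $\mu(L_\pi)$ is at least the left side.

A nonempty word of $U(\rho,a,b)$ begins with the top of $\Delta_1$ and is a shuffle of words of $\Delta_1,\dots,\Delta_b$. If it is decreasing, it cannot involve $\Delta_2,\dots,\Delta_b$, whose tops are larger. It is then a word of $\Delta_1$, whose centre is $-(b-1)/2$. Hence $\mu(U(\rho,a,b))\leq a(b-k)_+$. The factors of (2) belonging to other $\rho$ have $\mu=0$, and the first bound follows.

For the second bound, consider the factors in (2) for $\psi'$. By (c), each has a word formed by concatenating its segments of negative centre. For a factor $U(\rho,a',b')$ with $b'>k$, this word begins with the complete word of its first segment. Shuffle all these words, starting with those first segments merged in decreasing order. By (b), we get a word $w$ of $L(\phi_{\psi'})=L(\phi_\pi)$ whose multiset of letters is $\lambda(\phi_\pi^-)$. It has an initial part in $W$ on which $g$ equals the left side of (5).

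It remains to see that $w$ is a word of $L_\pi$. Since $L(\phi_\pi)\hookrightarrow L_\pi\times I(\phi_\pi^0+\phi_\pi^+)$, it is a shuffle of a word $u$ of $L_\pi$ and a word $v$ of the second factor. By (d), $s(v)\geq0$, so $s(u)\leq s(w)=s(\phi_\pi^-)$. By (d) again, $u$ is complete, and therefore $u=w$. ∎

## 5. Comparison of the Langlands parameters

### 5.1. Counting segments

Fix $\rho$. For a multiset $m$ of segments and real numbers $x,y$, let $n_m(x,y)$ be the number of $\rho$-segments of $m$ that contain $\rho\nu^x$ and have top $\leq y$.

**Lemma 5.1.** *If $\pi\in\Pi(\psi)$ and $x+y<0$, then $n_{\phi_\pi}(x,y)\leq n_{\phi_\psi}(x,y)$.*

*Proof.* Take for $W$ all sequences of letters $\rho\nu^z$ with $z\leq y$, and let $g$ count the occurrences of $\rho\nu^x$. We first check that, for arbitrary $x$, $y$ and $m$,

$$\mu(L(m))=\mu(I(m))=n_m(x,y).\tag{6}$$

By (a) and (b), $\mu(L(m))\leq\mu(I(m))\leq n_m(x,y)$. Call a segment *low* if it is a $\rho$-segment with top $\leq y$. Suppose that a segment $\Delta'$ which is not low stands before a low segment $\Delta$ in $I(m)$. Either $\Delta'$ belongs to another $\rho$, or it has a larger top and no larger centre, and so contains $\Delta$. In both cases the two factors commute. We may therefore move the low segments to the front. By (c), their concatenation is a word of $L(m)$. It lies in $W$ and contains $\rho\nu^x$ exactly $n_m(x,y)$ times. This proves (6).

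A segment counted by $n_m(x,y)$ has centre at most $(x+y)/2$. So when $x+y<0$, the function $\mu$ is a gauge and $n_{\phi_\pi}(x,y)=n_{\phi_\pi^-}(x,y)=\mu(L_\pi)$. Lemma 2.2 and (6) give the result. ∎

### 5.2. The orbits for the first $SL(2,\mathbb C)$

Let $O_{\pi,\rho}$ be the orbit whose Jordan blocks are the lengths of the $\rho$-segments of $\phi_\pi$. Define $O_{\psi,\rho}$ likewise from $\phi_\psi$; it has $b$ blocks of size $a$ for each $(\rho,a,b)\in Jord(\psi)$. For a segment $\Delta$, let $r_\phi(\Delta)$ be the number of segments of $\phi$ containing $\Delta$. These are the ranks that describe the closure ordering for the general linear group [Z2].

**Theorem 5.2.** *Let $\pi\in\Pi(\psi)$. Then $r_{\phi_\pi}(\Delta)\geq r_{\phi_\psi}(\Delta)$ for every segment $\Delta$, with equality if $|\Delta|=1$. For every $\rho$, the orbits $O_{\psi,\rho}$ and $O_{\pi,\rho}$ belong to the same group, and the first lies in the closure of the second.*

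*Proof.* The case $|\Delta|=1$ is Proposition 3.1. Let $\Delta=[x,y]$ with $x<y$. Since $r_\phi(\Delta)=r_\phi(\Delta^*)$, we may assume $x+y\leq0$. The inequality then follows from Lemma 5.1 and the identity

$$r_\phi([x,y])=r_\phi([x,x])-n_\phi(x,y-1).\tag{7}$$

For an integer $k\geq0$, the sum of $(|\Delta|-k)_+$ over the $\rho$-segments of $\phi$ equals $\sum_xr_\phi([x,x+k])$. So (1) gives the assertion on orbits. ∎

Adding these inequalities over all $\rho$, with weights $d_\rho$, gives the comparison of the full orbits in $GL(N,\mathbb C)$. The same applies to (5).

### 5.3. Remarks

The rank inequalities alone do not imply Theorem 4.1. For a single $\rho$, let the pairs $(a,b)$ of $\psi$ be $(4,4),(3,1),(3,1),(5,1),(5,1)$, and let those of $\psi'$ be $(2,2),(4,2),(4,2),(6,2)$. Then $r_{\phi_{\psi'}}\geq r_{\phi_\psi}$, with equality in length one, but $(2^{16})\not\leq(4^4,1^{16})$.

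In [M, §6.1], the blocks of $O_{\pi,\rho}$ are listed by counting the $\rho$-segments of $\phi^-_\pi$ twice and those of $\phi_\pi^0$ once. This is our definition when $\rho\simeq\rho^*$. When $\rho\not\simeq\rho^*$, the two definitions still agree on $\Pi(\psi)$, because $\phi_\pi$ and $\phi_\psi$ then have the same $\rho$-segments. We include the verification, which serves only to match the conventions.

Write $\psi=\psi_\rho\oplus\psi_1\oplus\psi_\rho^*$, where $\psi_\rho$ is the $\rho$-isotypic part, and put $X=L(\phi_{\psi_\rho})$. As transfer commutes with induction, $\pi$ occurs in $X\rtimes\pi_1$ for some $\pi_1\in\Pi(\psi_1)$. By Section 3, no letter $\rho\nu^z$ or $\rho^*\nu^z$ lies in $\Lambda(\pi_1)$. Embed $\pi$ in some $c_1\times\dots\times c_r\rtimes\pi_{cusp}$. Letters belonging to different $\rho$ commute. Also $\rho^*\nu^z\rtimes\pi_{cusp}\simeq\rho\nu^{-z}\rtimes\pi_{cusp}$, both being irreducible by Harish-Chandra's criterion. So we can arrange that no $c_i$ belongs to $\rho^*$ and that those belonging to $\rho$ come first.

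Thus $\pi$ has a left factor of the same degree as $X$, all of whose letters belong to $\rho$. By (3), this factor is $X$. Since $\pi$ occurs in $S(\phi_\pi)$, (4) shows that $X$ is a left factor of $I(\phi_\pi)$. By (6), $n_{\phi_\psi}(x,y)\leq n_{\phi_\pi}(x,y)$ for all $x,y$. By (7) and Theorem 5.2, the ranks of all $\rho$-segments agree, and these ranks determine the $\rho$-segments.

## 6. Exponents

Let $Exp_\rho(\pi)$ be the multiset of absolute values of the centres of the $\rho$-segments of $\phi_\pi^-$, each segment counted once whatever its length. Define $Exp_\rho(\psi)$ likewise from $\phi_\psi^-$. It consists of the positive numbers among $(b-1)/2,(b-3)/2,\dots$ for $(\rho,a,b)\in Jord(\psi)$. Let $Exp(\pi)$ and $Exp(\psi)$ be the unions over all $\rho$.

**Theorem 6.1.** *If $\pi\in\Pi(\psi)$, then $Exp_\rho(\pi)\leq Exp_\rho(\psi)$ for every $\rho$, and $Exp(\pi)\leq Exp(\psi)$.*

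*Proof.* By Proposition 3.1, all segments of $\phi_\pi$ and $\phi_\psi$ have endpoints in $\frac12\mathbb Z$. Let $[l,h]$ be such a segment and let $k\geq0$ be an integer. Then $(-l-h-k)_+$ is the number of $x\in l+\mathbb Z$ with $l\leq x\leq-h-k-1$. Those with $x\leq h$ are the points $x$ of the segment for which $h\leq-x-k-1$. Those with $x>h$ number $(-2h-k-1)_+$.

Now $n_\phi(x,x)$ is the number of $\rho$-segments of $\phi$ with top $x$. Summing over the $\rho$-segments of $\phi$, for $\phi=\phi_\pi$ or $\phi_\psi$, we therefore get

$$\sum_{[l,h]}(-l-h-k)_+=\sum_{x\in\frac12\mathbb Z}\Big(n_\phi(x,-x-k-1)+(-2x-k-1)_+\,n_\phi(x,x)\Big).$$

The right side is a nonnegative combination of numbers $n_\phi(x,y)$ with $x+y<0$. So Lemma 5.1 gives

$$\sum_{e\in Exp_\rho(\pi)}(2e-k)_+\ \leq\sum_{e\in Exp_\rho(\psi)}(2e-k)_+.$$

Applying (1) to the integers $2e$ proves the first assertion. Summing over $\rho$ before applying (1) proves the second. ∎

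## References

[A1] J. Arthur, *On local character relations*, Selecta Math. 2 (1996).

[A2] J. Arthur, *The endoscopic classification of representations: orthogonal and symplectic groups*, AMS Colloq. Publ. 61 (2013).

[BC] N. Bergeron, L. Clozel, *Comparaisons des exposants à l'intérieur d'un paquet d'Arthur archimédien*, arXiv:1101.2743.

[Be] J. Bernstein, *P-invariant distributions on GL(N) and the classification of unitary representations of GL(N)*, Lecture Notes in Math. 1041 (1984).

[BJ] D. Ban, C. Jantzen, *The Langlands classification for non-connected p-adic groups*, Israel J. Math. 126 (2001).

[C+] C. Cunningham, A. Hazeltine, B. Liu, C.-H. Lo, M. Ray, B. Xu, J. Schürmann, *Geometrization of Kottwitz–Shelstad transfer and Vogan's conjecture on local Arthur packets*, arXiv:2611.03342.

[CO] D. Ciubotaru, E. Okada, *Microlocal Arthur packets as a quasi-canonical basis of stable distributions*, arXiv:2610.16931.

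[Hi] K. Hiraga, *On functoriality of Zelevinski involutions*, Compositio Math. 140 (2004).

[HLL] A. Hazeltine, B. Liu, C.-H. Lo, *The intersection of local Arthur packets for even orthogonal groups and applications*, arXiv:2609.27261.

[HLLS] A. Hazeltine, B. Liu, C.-H. Lo, F. Shahidi, *On the upper bound of wavefront sets of representations of p-adic groups*, arXiv:2403.11976.

[HLLZ] A. Hazeltine, B. Liu, C.-H. Lo, Q. Zhang, *The closure ordering conjecture on local Arthur packets of classical groups*, J. reine angew. Math. (2025), arXiv:2209.03816.

[KL] A. Kret, E. Lapid, *Jacquet modules of ladder representations*, C. R. Math. 350 (2012).

[KMSW] T. Kaletha, A. Mínguez, S. W. Shin, P.-J. White, *Endoscopic classification of representations: inner forms of unitary groups*, arXiv:1409.3731.

[M] C. Mœglin, *Comparaison des paramètres de Langlands et des exposants à l'intérieur d'un paquet d'Arthur*, arXiv:0810.3838.

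[Mok] C. P. Mok, *Endoscopic classification of representations of quasi-split unitary groups*, Mem. AMS 235 (2015).

[Mou] A. Moussaoui, *Centre de Bernstein dual pour les groupes classiques*, arXiv:1511.02521.

[MR] C. Mœglin, D. Renard, *Sur les paquets d'Arthur des groupes classiques et unitaires non quasi-déployés*, arXiv:1803.07662.

[MT] C. Mœglin, M. Tadić, *Construction of discrete series for classical p-adic groups*, J. Amer. Math. Soc. 15 (2002).

[MW] C. Mœglin, J.-L. Waldspurger, *Sur le transfert des traces d'un groupe classique p-adique à un groupe linéaire tordu*, Selecta Math. 12 (2006).

[T1] M. Tadić, *Classification of unitary representations in irreducible representations of general linear group (non-Archimedean case)*, Ann. Sci. ENS 19 (1986).

[T2] M. Tadić, *Structure arising from induction and Jacquet modules of representations of classical p-adic groups*, J. Algebra 177 (1995).

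[X] B. Xu, *On the cuspidal support of discrete series for p-adic quasisplit Sp(N) and SO(N)*, Manuscripta Math. 154 (2017), arXiv:1504.08364.

[Z1] A. Zelevinsky, *Induced representations of reductive p-adic groups II*, Ann. Sci. ENS 13 (1980).

[Z2] A. Zelevinsky, *p-adic analog of the Kazhdan–Lusztig hypothesis*, Funct. Anal. Appl. 15 (1981).
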